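\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\hspace{-1pt}|\hspace{-1pt}|#1|\hspace{-1pt}|\hspace{-1pt}|}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pv}{p.v.}

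\begin{document}

\title[Growth of Calder\'on commutators]
{The growth of higher order Calder\'on commutators on arbitrary Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be the square root of the Laplacian on an arbitrary Riemannian manifold. The $k$-fold commutator of $\Lambda^k$ with a real function $a$ is shown to have $L^2$ norm at most $C_\gamma\, k!\log^\gamma(k+1)\|\nabla a\|_{\infty}^k$ for every $\gamma>1/2$, with $C_\gamma$ depending on $\gamma$ alone. No exponent $\gamma<1/2$ is possible. In $\R^n$, this determines the norm of the $k$-th Calder\'on commutator up to a logarithmic factor that is independent of $n$.
\end{abstract}

\maketitle

\section{Background and statements of the main results}

Commutation with a Lipschitz function removes one derivative. This principle goes back to Calder\'on \cite{Cal1} and underlies the estimates of Kato and Ponce \cite{KP}. B\'enyi and Oh \cite{BO} proved that it persists for bilinear pseudodifferential operators of order one, by means of kernel estimates and a $T(1)$ theorem. Arguments of this kind leave two basic questions aside. What is the cost of removing $k$ derivatives by $k$ commutations? And how does that cost depend on the dimension and geometry of the underlying space? We address both questions for powers of the Laplacian.

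On the line, the first question concerns the operators
\[
C_{k,a}f(x)=\pv\int_\R\Big(\frac{a(x)-a(y)}{x-y}\Big)^k\frac{f(y)}{x-y}\,dy,
\]
which are the Taylor coefficients of the Cauchy integral on a Lipschitz graph. Coifman and Meyer \cite{CM} showed that each of them is bounded on $L^2$. For $\|a'\|_\infty\le 1$, Calder\'on \cite{Cal2} obtained exponential growth in $k$. Coifman, McIntosh and Meyer \cite{CMM} obtained polynomial growth, and Christ and Journ\'e \cite{CJ} lowered the exponent to $1+\eps$. The final answer was found recently by Hern\'andez, Mateu and Prat \cite{HMP}.

\begin{theorema}
There is an absolute constant $C$ such that $\|C_{k,a}\|_{L^2\to L^2}\le C\|a'\|_\infty^k$ for all $k\ge1$ and all real Lipschitz functions $a$ on $\R$.
\end{theorema}

In $\R^n$, the corresponding operators are, for odd $k$,
\[
K_{k,a}f(x)=\pv\int_{\R^n}\Big(\frac{a(x)-a(y)}{|x-y|}\Big)^k\frac{f(y)}{|x-y|^n}\,dy .
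\]
Applied to Theorem~A, the method of rotations gives the bound $C|S^{n-1}|\,\|\nabla a\|_\infty^k$. For linear $a$, however, the norm is smaller by a factor of order $k^{(n-1)/2}$.

Beyond $\R^n$, estimates of this type belong to the theory of perturbed Dirac operators of Axelsson, Keith and McIntosh \cite{AKM}, which grew out of the solution of the Kato problem \cite{AHLMT}. Its versions on manifolds, such as \cite{Mor, AMR}, assume control of the volume growth and a Poincar\'e inequality, or bounds on the curvature, and the constants depend on these data. For the Riesz transform no such hypothesis is needed. Building on the dimension-free estimate of Ouyang, Spector and Stockdale \cite{OSS}, Chen, Jiang, Li and Li \cite{CJLL} proved the following.

\begin{theoremb}
On every complete noncompact Riemannian manifold, the Riesz transform is of weak type $(1,1)$, with constant $2$ on real functions.
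\end{theoremb}

One may hope that commutators behave equally well. This cannot be a matter of operator theory alone, since already the first commutator estimate fails on quantum Euclidean spaces; see Chen and Hong \cite{CH}.

Our setting is as follows. Let $M$ be a smooth Riemannian manifold, not necessarily complete, and let $\mu$ be a measure with a smooth positive density. Let $V$ be either $W^{1,2}_0(M,\mu)$ or $W^{1,2}(M,\mu)$. We regard $\nabla$ as a closed operator with domain $V$, and put
\[
L=\nabla^*\nabla,\qquad \Lambda=L^{1/2}.
\]
The Dirichlet and Neumann Laplacians of every open subset of $\R^n$ are included. Write $\ad_a(T)=Ta-aT$. For smooth $a$, the $k$-th \emph{Calder\'on commutator} is defined on $C_c^\infty(M)$ by
\[
\ad_a^k(\Lambda^k)f=\sum_{j=0}^k\binom kj(-a)^{k-j}\Lambda^k(a^jf).
\]
For even $k$ this is multiplication by $\pm k!\,|\nabla a|^k$. For odd $k$ and $M=\R^n$, it equals $\pm k!\,\kappa_{n,k}^{-1}K_{k,a}$, where
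\[
\kappa_{n,k}=\pi^{\frac{n+1}2}\,\Gamma\Big(\frac{k+1}2\Big)\Big/\,\Gamma\Big(\frac{n+k}2\Big).
\]
We can now state our main results.

\begin{theorem}\label{main1}
For every $\gamma>1/2$ there is a constant $C_\gamma$ such that
\begin{equation}\label{main}
\|\ad_a^k(\Lambda^k)f\|_{L^2}\le C_\gamma\,k!\,\log^\gamma(k+1)\,\|\nabla a\|_\infty^k\,\|f\|_{L^2}
\end{equation}
for all $(M,\mu,V)$ as above, all $k\ge1$, all smooth real $a$ with bounded gradient, and all $f\in C_c^\infty(M)$.
\end{theorem}

The norm in \eqref{main} is never less than $k!\,\|\nabla a\|_\infty^k$; see the closing remark. In view of Theorem~A, one might expect the logarithm to be removable. In fact its exponent is the correct one.

\begin{theorem}\label{main2}
Theorem~\ref{main1} is false for every $\gamma<1/2$, even if $M$ is restricted to the groups $U(d)\times\R$, $d\ge1$, with left-invariant metrics and Haar measure.
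\end{theorem}

In Euclidean space, Theorem~\ref{main1} has the following form.

\begin{corollary}\label{cor}
Let $\gamma>1/2$. For all $n\ge1$, all odd $k$, and all real Lipschitz functions $a$ on $\R^n$,
\[
\|K_{k,a}\|_{L^2\to L^2}\le C_\gamma\log^\gamma(k+1)\,\kappa_{n,k}\,\|\nabla a\|_\infty^k .
\]
\end{corollary}

For fixed $n$ we have $\kappa_{n,k}\approx k^{-(n-1)/2}$. Thus, for $n\ge2$, the commutators of a general Lipschitz function \emph{decay} at the same rate as those of a linear function, up to the logarithm. For example, if $\|\nabla a\|_\infty\le1$, the Taylor series of the singular integral with kernel
\[
|x-y|^{-n}F\Big(\frac{a(x)-a(y)}{|x-y|}\Big),\qquad F(s)=\frac{s}{(1-s^2)^{\beta}},
\]
converges in operator norm whenever $\beta<(n-1)/2$. For $n\geq 2$, $\beta\ge(n-1)/2$ and $a=x_1$, this kernel is not even locally integrable off the diagonal.

We do not decide the endpoint $\gamma=1/2$, nor whether the logarithm is needed on a fixed $\R^n$ with $n\geq 2$. For $n=1$, Theorem~A is sharper than Corollary~\ref{cor}.

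Several of our tools are borrowed. The resolvent formula for commutators comes from \cite{CMM}, and its reduction to a quadratic estimate is as in \cite{AKM}. Test functions built from resolvents are modeled on \cite{AHLMT}, and Lemma~\ref{corr} uses the truncations of Stampacchia \cite{Sta}. Recovering the commutators along a contour with corners near $\pm1$ is the idea of \cite{HMP}. The pairing of a lacunary diagonal matrix with a Toeplitz matrix in Section~\ref{sec3} goes back to McIntosh \cite{Mc}. The main new step is Proposition~\ref{quad}, a quadratic estimate that uses no cubes or kernel bounds and loses only a logarithm as the ellipticity degenerates.

\section{Proof of Theorem \ref{main1}}

The commutators are the Laurent coefficients of a function $\cC(\lambda)$ that is holomorphic off $[-1,1]$. For real $\lambda=1+\delta$, the spectral theorem bounds it by $\pi/\delta$. We prove the bound $\delta^{-1}\log(1/\delta)$, with $\delta=|\lambda-1|$, in every sector $|\arg(\lambda-1)|\le\beta<\pi$. The coefficients only see directions up to slightly more than $\pi/2$, and interpolation between the angles $0$ and $\pi$ produces the exponent $1/2$.

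Subsection~\ref{s1} states the quadratic estimate behind the sectorial bound, and Subsections~\ref{s2}--\ref{s4} prove it. Subsections~\ref{s5} and~\ref{s6} pass to the commutators.

We assume $\|\nabla a\|_\infty\le1$ and write $b=\nabla a$. The symbol $\|\cdot\|$ denotes the norm of $L^2(\mu)$. The pairing $\jb{\cdot,\cdot}$ and the dot product are bilinear. We use the standard chain rule in $V$: truncations of elements of $V$, and $C^1$ functions of finitely many of them with bounded gradient and vanishing at the origin, belong to $V$. Also, $\nabla u=0$ a.e.\ on each level set of $u\in V$.

Fix $t_0\in[1,2]$ and let $\DD=\{2^jt_0:j\in\mathbb Z\}$. For a family $(F_t)_{t\in\DD}$, put $\tn{F}^2=\sum_{t\in\DD}\|F_t\|^2$. With $P_t=(1+t^2L)^{-1}$, we have
\begin{equation}\label{std}
\tn{t\Lambda P_tf}=\tn{t\nabla P_tf}\le C\|f\|,\qquad \Big\|\sup_{t\in\DD}|P_tf|\Big\|\le C\|f\|,
\end{equation}
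with $C$ absolute. The first estimate is the spectral theorem. The second is the maximal theorem for symmetric sub-Markovian semigroups \cite[Chapter III]{St}.

\subsection{A first order system}\label{s1}

On pairs $(y,w)$ consisting of a function and a vector field, both in $L^2$, define
\[
D(y,w)=(\nabla^*w,-\nabla y),\qquad S(y,w)=(b\cdot w,\,by).
\]
Then $D$ is skew-adjoint, and $S$ is pointwise a real symmetric matrix of norm at most $1$. For $\lambda\in\C$, put
\[
\delta=|\lambda-1|,\qquad N=\lambda+S,\qquad N_0=1+\delta+S,\qquad \rho=1+\delta-|b|^2\ge\delta .
\]
The pointwise Hermitian form of $N_0$ is
\begin{equation}\label{star}
|(y,w)|_*^2=\rho|y|^2+\delta|w|^2+|w+by|^2 .
\end{equation}
We denote the corresponding $L^2$ norm by $\|\cdot\|_*$.

Fix $c_0\in(0,1)$. A pair $(\lambda,\omega)$ is \emph{admissible} if $\re\lambda>0$, $|\lambda|\le3$, $\lambda\neq1$, $|\omega|=1$, and
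\begin{equation}\label{adm}
\re\big(\bar\omega(\lambda+r)\big)\ge c_0(1+\delta+r)\qquad\text{for } -1\le r\le1 .
\end{equation}
Until the end of Subsection~\ref{s4}, such a pair is fixed, and implicit constants depend only on $c_0$. Since $\re(\bar\omega N)\ge c_0N_0$, the operators
\[
\cR_t=(N+\omega tD)^{-1},\qquad Z_t=\cR_t-\cR_{-t}
\]
exist for real $t\neq0$. Using also $|\lambda+r|\le1+\delta+r$, we have
\begin{equation}\label{res}
\|\cR_tN_0F\|_*\le c_0^{-1}\|F\|_*,\qquad |N_0^{-1}NF|_*\le|F|_*,\qquad |NF|\le|N_0F|\les|F|_* .
\end{equation}
The transpose of $\cR_t$ is $\cR_{-t}$, so that of $Z_t$ is $-Z_t$.

\begin{proposition}\label{quad}
For every $f\in L^2$,
\[
\int_0^\infty\|Z_t(f,0)\|_*^2\,\frac{dt}t\les\frac{\log(8/\delta)}{\delta\,(\re\lambda)^4}\,\|f\|^2 .
\]
\end{proposition}

Let $R$ be the power of $2$ with $(8/\delta)^{10}\le R<2(8/\delta)^{10}$, and let $B^2=\delta^{-1}\log_2R$. As $\delta\le4$,
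\begin{equation}\label{RB}
\delta^{-1}\le R^{1/10},\qquad \delta R\ge 8,\qquad 1\le B\les R^{1/10}.
\end{equation}
We will also need the following bound for $\zeta=\lambda^2-1-\delta$:
\begin{equation}\label{zeta}
|1+\zeta p|\gtrsim\re\lambda\qquad\text{for }0\le p\le1/\delta .
\end{equation}
Indeed, $1+\zeta p$ lies on the segment from $1$ to $z=(\lambda^2-1)/\delta$, and $1\le|z|\le4$. The claim is clear if $\re z\ge0$. Otherwise $|\im\lambda|\gtrsim\delta$. This follows from \eqref{adm} with $r=-\re\lambda$ if $\re\lambda\le1$, and from $(\im\lambda)^2>(\re\lambda)^2-1$ if $\re\lambda>1$. Hence the line through $1$ and $z$ has distance $|\im z|/|z-1|\gtrsim\re\lambda$ from the origin.

\subsection{Correctors}\label{s2}

Let $E\subset M$ have finite measure. For $t>0$, let $\eta_t\in V$ be the real solution of
\[
\int\eta_t\phi+\int t\nabla\eta_t\cdot t\nabla\phi=\int_Eb\cdot t\nabla\phi\qquad\text{for all }\phi\in V.
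\]
Define
\[
v_t=t\nabla\eta_t,\qquad \sigma_t=b\one_E-v_t,\qquad \nu_t=\rho+|v_t|^2+\eta_t^2 .
\]
Thus $v_t$ is the part of $b\one_E$ that oscillates below the scale $t$, and
\begin{equation}\label{div}
\int\sigma_t\cdot t\nabla\phi=\int\eta_t\phi\qquad\text{for all }\phi\in V .
\end{equation}

\begin{lemma}\label{corr}
The following statements hold.
\begin{itemize}
\item[(i)] $\tn{\eta}^2\les\mu(E)$, $\ \|\eta_t\sigma_t\|\le\|\eta_t\|$, and $\|\eta_tv_t\|\le2\|\eta_t\|$.
\item[(ii)] If $\phi\in V\cap L^\infty$ vanishes off $E$, then
$\big|\int\phi\,(\rho+b\cdot v_t-\nu_t)\big|\le\|\eta_t\|\,\|t\nabla\phi\|$.
\item[(iii)] If $\phi\in V$, then $\|\phi\sigma_t\|^2\le\|\phi\|^2+4\|\eta_t\|\,\|\phi\,t\nabla\phi\|$.
\item[(iv)] If $s<T$ and $0\le\phi\in V\cap L^\infty$, then
\[
\int\phi\,(\nu_T-\nu_s)\ge\int\phi\,|v_T-v_s|^2-6\big(\|\eta_s\|+\|\eta_T\|\big)\|T\nabla\phi\| .
\]
\end{itemize}
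\end{lemma}

\begin{proof}
If $\nabla=W\Lambda$ is the polar decomposition, then $\eta_t=t\Lambda P_tW^*(b\one_E)$. The first bound in (i) follows from \eqref{std}.

Take $\phi=(|\eta_t|-\ell)_+\operatorname{sgn}\eta_t$ in \eqref{div}, where $\ell>0$. This gives
$\int_{\{|\eta_t|>\ell\}}\sigma_t\cdot(b\one_E-\sigma_t)\ge0$. By Cauchy--Schwarz,
\[
\int_{\{|\eta_t|>\ell\}}|\sigma_t|^2\le\mu\{|\eta_t|>\ell\}.
\]
Integration against $2\ell\,d\ell$ gives the second bound in (i). The third follows from $|v_t|\le1+|\sigma_t|$.

Let $\eta^{(K)}$ denote the truncation of $\eta$ to $[-K,K]$. For $\phi\in V\cap L^\infty$, test \eqref{div} with $\phi\,\eta_t^{(K)}$ and let $K\to\infty$, using (i). We obtain
\begin{equation}\label{prod}
\int\phi\,\sigma_t\cdot v_t=\int\phi\,\eta_t^2-\int\eta_t\sigma_t\cdot t\nabla\phi .
\end{equation}
Since $b=v_t+\sigma_t$ on $E$, this proves (ii).

For (iii), we may assume that $\phi$ is bounded and nonnegative. By \eqref{prod}, applied to $\phi^2$,
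\[
\|\phi\sigma_t\|^2=\int_E\phi^2\sigma_t\cdot b-\int\phi^2\sigma_t\cdot v_t
\le\|\phi\sigma_t\|\,\|\phi\|+2\|\eta_t\|\,\|\phi\,t\nabla\phi\|,
\]
and (iii) follows.

For (iv), note that (iii) and (i) give
\[
\|\eta_s\sigma_T\|^2\le\|\eta_s\|^2+8\frac Ts\|\eta_s\|\,\|\eta_T\|\le3\frac Ts\big(\|\eta_s\|+\|\eta_T\|\big)^2 .
\]
The argument that gave \eqref{prod} therefore also yields
\[
\int\phi\,\sigma_T\cdot v_s=\frac sT\int\phi\,\eta_s\eta_T-\int\eta_s\sigma_T\cdot s\nabla\phi .
\]
Now multiply the identity
\[
\nu_T-\nu_s=|v_T-v_s|^2+2\sigma_s\cdot v_s-2\sigma_T\cdot v_s+\eta_T^2-\eta_s^2
\]
by $\phi$, integrate, and apply \eqref{prod} and the preceding formula. The terms that are quadratic in $\eta$ add up to
$\int\phi\,(\eta_s^2+\eta_T^2-2\frac sT\eta_s\eta_T)\ge0$. The two terms containing $\nabla\phi$ are bounded as claimed.
\end{proof}

\subsection{Averaging the effective weight}\label{s3}

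We next construct a substitute for the reciprocal of a local average of $\nu_t$. Put
\[
q_t(u)=\int\nu_tu^2+\|Rt\nabla u\|^2,
\]
and let $p_t$ minimize $q_t(u)-2\int_Eu$ among real $u\in V$. Since $\nu_t\ge\delta$, truncation to $[0,1/\delta]$ does not increase this functional. Hence $0\le p_t\le1/\delta$. As $\nu_t-\rho\in L^1$, the form $q_t$ is finite on $V\cap L^\infty$, and
\begin{equation}\label{EL}
\int\nu_tp_t\phi+\int Rt\nabla p_t\cdot Rt\nabla\phi=\int_E\phi\qquad\text{for all }\phi\in V\cap L^\infty .
\end{equation}
In this subsection and the next, each $t\in\DD$ comes with a finer and a coarser scale in $\DD$, namely
\[
s=R^{-4}t,\qquad T=Rt .
\]

\begin{lemma}\label{avg}
We have
\[
\tn{\nu_s^{1/2}(p_T-p_s)}^2+\tn{p_T(v_T-v_s)}^2+\tn{Rt\nabla p_t}^2\les B^2\mu(E).
\]
\end{lemma}

\begin{proof}
Let $I_t=\int_Ep_t=q_t(p_t)$, so that $0\le I_t\le\mu(E)/\delta$. By \eqref{EL},
\[
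q_s(p_T-p_s)+(q_T-q_s)(p_T)=I_s-I_T .
\]
Apply Lemma~\ref{corr}(iv) to $\phi=p_T^2$. Since $\delta R\ge8$, we have $\|T\nabla\phi\|\le\|RT\nabla p_T\|$, and so
\[
(q_T-q_s)(p_T)\ge\|p_T(v_T-v_s)\|^2+\tfrac14\|RT\nabla p_T\|^2-C\big(\|\eta_s\|^2+\|\eta_T\|^2\big).
\]
The sum of $I_s-I_T$ over consecutive $t\in\DD$ telescopes, and it is at most $5\log_2R\cdot\mu(E)/\delta$. Lemma~\ref{corr}(i) completes the proof.
\end{proof}

\subsection{The quadratic estimate}\label{s4}

\begin{proof}[Proof of Proposition~\ref{quad}]
\textbf{Step 1: Duality.}
Let $\|f\|=1$, and let $(F_t)_{t\in\DD}$ be a finitely supported family with $\sum_t\|F_t\|_*^2=1$. Write
\[
N_0F_t=(h_t,h_t'),\qquad \cR_{\pm t}N_0F_t=(y_t^\pm,w_t^\pm),\qquad Y_t=y_t^+-y_t^- .
\]
By duality and an average over $t_0$, it suffices to prove
\begin{equation}\label{goal}
\Big|\sum_t\int fY_t\Big|\les B\,(\re\lambda)^{-2}.
\end{equation}
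We often omit the index $t$. The defining equations are
\begin{equation}\label{sys}
\lambda y^\pm+b\cdot w^\pm\pm\omega t\nabla^*w^\pm=h,\qquad
\lambda w^\pm+by^\pm\mp\omega t\nabla y^\pm=h' .
\end{equation}
Let $e=|F|_*+|(y^+,w^+)|_*+|(y^-,w^-)|_*$. By \eqref{star} and \eqref{res}, we have $\tn{e}\les1$ and, pointwise,
\begin{equation}\label{point}
\rho^{1/2}|y^\pm|+\delta^{1/2}|w^\pm|+|w^\pm+by^\pm|+|t\nabla y^\pm|+|t\nabla^*w^\pm|\les e .
\end{equation}

Put $G_t=P_{R^2t}f$ and split $f=t^2LP_tf+(P_tf-G_t)+G_t$. The first term contributes at most
$\tn{t\nabla P_tf}\,\tn{t\nabla Y}\les1$ to \eqref{goal}. For the second, $0\le P_t-P_{R^2t}\le1$, so telescoping gives $\tn{P_tf-G_t}^2\le2\log_2R$. As $\tn{Y}\les\delta^{-1/2}$, this term contributes $O(B)$. It remains to treat $G_t$.

\smallskip\noindent
\textbf{Step 2: Localization in amplitude.}
Let $U_t=(G_t,R^{-2}y_t^+,R^{-2}y_t^-)$ and $U^*=\sup_t|U_t|$. By \eqref{std} and \eqref{point}, $\|U^*\|\les1$. Choose a smooth $\chi\ge0$, supported in $[1/2,2]$, with $\sum_{j\in\mathbb Z}\chi(2^{-j}r)=1$ for $r>0$. Put
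\[
E=\{U^*>1/4\},\qquad A_t=\{1/4<|U_t|<4\}\subset E,
\]
\[
Q=\mu(E)+\sum_t\int_{A_t}\big(e_t^2+|R^2t\nabla G_t|^2\big).
\]
We claim that, with no normalization of $f$ and $F$,
\begin{equation}\label{unit}
(\re\lambda)^2\Big|\sum_t\int G\,\chi(|U|)\,Y\Big|\les BQ .
\end{equation}
Granting this, apply it to $(2^{-j}f,2^{-j}F)$, and let $Q_j$ be the corresponding value of $Q$. Then
\[
\sum_j4^jQ_j\les\|U^*\|^2+\tn{e}^2+\tn{R^2t\nabla G}^2\les1,
\]
and \eqref{goal} follows.

To prove \eqref{unit}, we use the objects of Subsections~\ref{s2} and~\ref{s3} for this set $E$. Define
\[
\psi=(\re\lambda)^2\,\frac{G\,\chi(|U|)}{1+\zeta p_T},\qquad \theta=p_T\psi .
\]
Fix one of the two signs, and write $(y,w)=(y^\pm,w^\pm)$. Choose $\wt\chi\in C_c^\infty((1/4,4))$ with $0\le\wt\chi\le1$ and $\wt\chi=1$ on $[1/2,2]$, and put $\wt y=\wt\chi(|U|)\,y$. The functions $\psi,\theta,\wt y$ belong to $V$ and vanish off $A_t$. Where $\psi\ne0$, we have $\wt y=y$ and $\nabla\wt y=\nabla y$ a.e. By the chain rule, \eqref{RB}, \eqref{zeta}, \eqref{point} and Lemma~\ref{avg},
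\begin{equation}\label{sizes}
\begin{gathered}
|\psi|\les1,\qquad |\theta|\les R^{1/10},\qquad
\tn{t\nabla\psi}+\tn{t\nabla\theta}\les R^{-9/5}Q^{1/2},\\
|\wt y|\les R^2,\qquad \tn{t\nabla\wt y}\les Q^{1/2},\qquad
\tn{\wt y}+\tn{w\one_{A_t}}\les R^{1/10}Q^{1/2}.
\end{gathered}
\end{equation}

\smallskip\noindent
\textbf{Step 3: The fine and the coarse scales.}
First, suppose that the functions $\phi_t\in V$ vanish off $A_t$, with $|\phi|\les R^2$ and $\tn{t\nabla\phi}\les Q^{1/2}$. Then
\begin{equation}\label{fine}
\sum_t\Big|\int\phi\,v_s\cdot w\Big|\les Q .
\end{equation}
To see this, take $K=R^3$ and write $v_s=s\nabla\eta_s^{(K)}+v_s\one_{\{|\eta_s|>K\}}$. By Lemma~\ref{corr}(i), the second piece has norm at most $2\|\eta_s\|/K$, so it contributes $O(R^{2-3+1/10}Q)$. For the first piece,
\[
\int\phi\,w\cdot s\nabla\eta_s^{(K)}=R^{-4}\int\eta_s^{(K)}\big(\phi\,t\nabla^*w-w\cdot t\nabla\phi\big),
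\]
which contributes $O\big(R^{-4}(R^2+R^{3+1/10})Q\big)$. This proves \eqref{fine}.

Second, we have
\begin{equation}\label{weight}
\tn{\nu_s^{1/2}\wt y}^2\les Q .
\end{equation}
Indeed, by Lemma~\ref{corr}(ii), the left side equals
$\sum_t\int(\rho+b\cdot v_s)|\wt y|^2+O(R^{-2}Q)$. The term with $\rho$ is $O(Q)$ by \eqref{point}. For the other, put $\phi=\wt\chi(|U|)^2\,\bar y$ and write
\[
|\wt y|^2\,b\cdot v_s=\phi\,v_s\cdot(w+by)-\phi\,v_s\cdot w .
\]
The last term is covered by \eqref{fine}. The first is at most $\frac12\nu_s|\wt y|^2+Ce^2\one_{A_t}$ in modulus, and \eqref{weight} follows by absorption.

Third, we have
\begin{equation}\label{coarse}
\sum_t\Big|\int\theta\,\sigma_T\cdot t\nabla y\Big|\les Q .
\end{equation}
In fact, \eqref{div} gives
\[
\int\theta\,\sigma_T\cdot t\nabla y=R^{-1}\int\theta\,\wt y\,\eta_T-\int\wt y\,\sigma_T\cdot t\nabla\theta .
\]
By Lemma~\ref{corr}(iii) and \eqref{sizes}, $\tn{\wt y\sigma_T}^2\les R^3Q$. So the two terms contribute $O(R^{-4/5}Q)$ and $O(R^{3/2-9/5}Q)$.

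\smallskip\noindent
\textbf{Step 4: Testing the system.}
Multiply the first equation in \eqref{sys} by $\lambda\theta$ and integrate. Write $b\cdot w=v_s\cdot w+\sigma_s\cdot w$ on $E$, and substitute the second equation into $\sigma_s\cdot\lambda w$. Since $\lambda^2-b\cdot\sigma_s=\zeta+\rho+b\cdot v_s$ on $E$, the result is
\begin{align*}
\int\theta\,(\zeta+\rho+b\cdot v_s)\,y
&=\int\theta\,(\lambda h-\sigma_s\cdot h')-\lambda\int\theta\,v_s\cdot w\\
&\qquad\mp\lambda\omega\int w\cdot t\nabla\theta\mp\omega\int\theta\,\sigma_s\cdot t\nabla y .
\end{align*}
After summation in $t$, the second and third terms on the right are $O(Q)$, by \eqref{fine} and \eqref{sizes}. In the fourth, write $\sigma_s=\sigma_T+(v_T-v_s)$. Since $|\theta|\les p_T$, this term is $O(BQ)$, by \eqref{coarse}, \eqref{point} and Lemma~\ref{avg}. On the left, Lemma~\ref{corr}(ii) with $\phi=\theta\wt y$ allows us to replace $\rho+b\cdot v_s$ by $\nu_s$, at the cost $O(Q)$. Therefore
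\begin{equation}\label{one}
\sum_t\int\theta\,(\zeta+\nu_s)\,y=\sum_t\int\theta\,(\lambda h-\sigma_s\cdot h')+O(BQ).
\end{equation}

On the other hand, \eqref{EL} at the scale $s$, with $\phi=\psi\wt y$, gives
\[
\int\theta\,(\zeta+\nu_s)\,y=\int\psi\,(1+\zeta p_T)\,y+\int\nu_s(p_T-p_s)\,\psi\wt y
-\int Rs\nabla p_s\cdot Rs\nabla(\psi\wt y).
\]
The middle terms sum to $O(BQ)$, by Lemma~\ref{avg} and \eqref{weight}. So do the last terms, by Lemma~\ref{avg} and \eqref{sizes}. Combining this with \eqref{one}, we get
\[
(\re\lambda)^2\sum_t\int G\,\chi(|U|)\,y^\pm=\sum_t\int\theta\,(\lambda h-\sigma_s\cdot h')+O(BQ).
\]
The sum on the right does not depend on the sign. Subtraction gives \eqref{unit}.
\end{proof}

\subsection{A generating function for the commutators}\label{s5}

For an operator $H$ on pairs, let $[H]$ denote its scalar block, so that $\jb{[H]f,g}=\jb{H(f,0),(g,0)}$.

\begin{lemma}\label{trunc}
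If $(\lambda,\omega)$ is admissible and $0<t_1<t_2<\infty$, then
\[
\Big\|\int_{t_1}^{t_2}[Z_t]\,\frac{dt}t\Big\|_{L^2\to L^2}\le C(c_0)\,\frac{\log(8/\delta)}{\delta\,(\re\lambda)^4}.
\]
\end{lemma}

\begin{proof}
The operators $r_\pm=\cR_{\pm t}N$ commute and satisfy $2r_+r_-=r_++r_-$ and $t\partial_tr_\pm=r_\pm^2-r_\pm$. For $z=r_+-r_-$ and $u=r_++r_--1$, it follows that $t\partial_tz=zu$, $t\partial_tu=z^2$ and $u^2=1+z^2$. Hence $(t\partial_t)^2z=z+2z^3$, that is,
\[
Z_t=(t\partial_t)^2Z_t-2Z_tNZ_tNZ_t .
\]
The first term integrates to boundary terms, of norm $O(1/\delta)$ by \eqref{res} and $N_0\ge\delta$. By \eqref{res} and antisymmetry,
\[
|\jb{Z_tNZ_tNZ_t(f,0),(g,0)}|\les\|Z_t(f,0)\|_*\,\|Z_t(g,0)\|_* .
\]
Now apply Proposition~\ref{quad}.
\end{proof}

Let $\mathcal O=\{|\lambda|<3\}\setminus[-1,1]$. For real $\lambda>1$, the operator $N$ is positive and $N^{-1/2}DN^{-1/2}$ is skew-adjoint. By the spectral theorem, the strong limit
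\begin{equation}\label{real}
\cC(\lambda)=\lim_{t_1\to0,\ t_2\to\infty}\int_{t_1<|t|<t_2}[(N+tD)^{-1}]\,\frac{dt}t
\end{equation}
exists, and $\|\cC(\lambda)\|\le\pi/(\lambda-1)$.

\begin{lemma}\label{gen}
The function $\cC$ extends to an even holomorphic function on $\mathcal O$, with the following properties. The constants do not depend on $(M,\mu,V)$ or $a$.
\begin{itemize}
\item[(i)] $\cC$ is bounded on compact subsets of $\mathcal O$.
\item[(ii)] If $0<\beta<\pi$, $|\arg(\lambda-1)|\le\beta$ and $\delta\le1/e$, then
\[
\|\cC(\lambda)\|\le C_\beta\,\delta^{-1}\big(\log(1/\delta)\big)^{|\arg(\lambda-1)|/\beta}.
\]
\item[(iii)] For odd $k$, the Laurent coefficient of $\lambda^{-k-1}$ in $1<|\lambda|<3$ is a bounded extension of $\pm\frac{\pi}{k!}\ad_a^k(\Lambda^k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sqrt{\lambda^2-1}$ be the branch on $\C\setminus[-1,1]$ that is asymptotic to $\lambda$. Define
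\[
\cC_\eps(\lambda)=\int_{\eps<|t|<1/\eps}\big[(N+t\sqrt{\lambda^2-1}\,D)^{-1}\big]\frac{dt}t,\qquad\lambda\in\mathcal O .
\]
On the annulus $3/2<|\lambda|<3$, define $\wt\cC_\eps$ in the same way, with $\lambda$ in place of $\sqrt{\lambda^2-1}$. Both functions are holomorphic, because $N/\sqrt{\lambda^2-1}$ and $N/\lambda$ have positive real part on the respective domains. Both are even, because conjugation by $(y,w)\mapsto(y,-w)$ changes the signs of $S$ and $D$.

Suppose that $\re\lambda>0$ and $|\arg(\lambda-1)|\le\beta$. The direction $\omega$ of $\sqrt{\lambda^2-1}$ bisects the angle between $\lambda-1$ and $\lambda+1$. So, for $|r|\le 1$,
\[
\re\big(\bar\omega(\lambda+r)\big)\ge\cos(\beta/2)\,|\lambda+r|\ge\cos^2(\beta/2)\,(1+\delta+r).
\]
On the annulus, $\omega=\lambda/|\lambda|$ satisfies \eqref{adm} with $c_0=1/12$. Lemma~\ref{trunc} therefore bounds $\cC_\eps$ and $\wt\cC_\eps$ by $C|\re\lambda|^{-4}$ on compact sets, uniformly in $\eps$.

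The factor $|\re\lambda|^{-4}$ can be removed. If $\lambda_1$ is imaginary, then
$|1+(\lambda-\lambda_1)^2/r^2|=2|\re\lambda|/r$ on the circle $|\lambda-\lambda_1|=r$. Multiply by $(1+(\lambda-\lambda_1)^2/r^2)^4$ and apply the maximum principle on a small disc. It follows that both families are locally uniformly bounded. For real $\lambda>1$, both converge to \eqref{real}. By Vitali's theorem, they converge weakly, locally uniformly, to the same holomorphic extension of $\cC$. This proves (i).

For (ii), let $\|f\|=\|g\|=1$. Consider $\Phi(z)=e^{-z}\jb{\cC(1+e^{-z})f,g}$ on the half-strip $\re z\ge1$, $0\le\im z\le\beta$. Lemma~\ref{trunc} gives $|\Phi(z)|\le C_\beta\re z$, while $|\Phi|\le\pi$ on the real axis. For $x\ge1$, the function
\[
\Phi(z)\,e^{-(z-x)^2}x^{iz/\beta}
\]
is bounded by a constant depending only on $\beta$ on the boundary, and it vanishes at infinity. Hence $|\Phi(x+iy)|\le C_\beta\,x^{y/\beta}$. The lower half-strip is treated in the same way.

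For (iii), put $\mathsf R_t=(1+tD)^{-1}$. The coefficient of $\lambda^{-k-1}$ in $(N+t\lambda D)^{-1}$ is $(-1)^k\mathsf R_t(S\mathsf R_t)^k$. Suppose first that $a$ is bounded. Then $\ad_a(D)=-S$ and $\ad_a(S)=0$, so
\[
\ad_a^k(\mathsf R_t)=k!\,t^k\,\mathsf R_t(S\mathsf R_t)^k .
\]
On smooth compactly supported pairs, $\mathsf R_t=\sum_{j<k}(-tD)^j+(-t)^k\mathsf R_tD^k$. Also, $\ad_a^k$ annihilates differential operators of order less than $k$. Thus, as bilinear forms on such pairs,
\[
(-1)^k\mathsf R_t(S\mathsf R_t)^k=\frac1{k!}\ad_a^k(\mathsf R_tD^k).
\]
This extends to unbounded $a$ by smooth truncation of $a$: the operators $S$ converge strongly, and the right side is eventually constant. Finally, for odd $k$,
\[
\int_{\eps<|t|<1/\eps}[\mathsf R_tD^k]\,\frac{dt}t=2(-1)^{\frac{k-1}2}\int_\eps^{1/\eps}\Lambda^{k+1}P_t\,dt\longrightarrow(-1)^{\frac{k-1}2}\pi\Lambda^k
\]
on $C_c^\infty(M)$. The Laurent coefficients of $\wt\cC_\eps$ converge weakly to those of $\cC$, and (iii) follows.
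\end{proof}

\subsection{Recovering the commutators}\label{s6}

\begin{proof}[Proof of Theorem~\ref{main1}]
We may assume that $k$ is odd. Choose an integer $J\ge2$ and $\beta<\pi$ such that $\vartheta=\frac\pi2+\frac\pi{2J}$ satisfies $\vartheta\le\beta$ and $\vartheta/\beta\le\gamma$. Constants now depend only on $\gamma$.

Let $\Gamma_k$ be the regular polygon with vertices $(1+1/k)e^{i\pi j/J}$, $0\le j<2J$. By Lemma~\ref{gen}(iii),
\[
\frac{\pi}{k!}\|\ad_a^k(\Lambda^k)\|\le\frac1{2\pi}\int_{\Gamma_k}|\lambda|^k\,\|\cC(\lambda)\|\,|d\lambda| .
\]
The two half-edges issuing from $1+1/k$ are given by
\[
\lambda=(1+1/k)(1+ue^{\pm i\vartheta}),\qquad 0\le u\le\sin\frac{\pi}{2J}.
\]
On them, $|\lambda|^k\le e^{1-cku}$, $|\arg(\lambda-1)|\le\vartheta$ and $|\lambda-1|\ge1/(2k)$. By parts (i) and (ii) of Lemma~\ref{gen}, they contribute at most
\[
Ck\log^\gamma(k+1)\int_0^\infty e^{-cku}\,du\le C\log^\gamma(k+1).
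\]
By evenness, the same holds for the half-edges issuing from $-(1+1/k)$. The rest of $\Gamma_k$ lies in a compact subset of $\mathcal O$ that is independent of $k$, and $|\lambda|^k\le e$ there. It contributes $O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $a$ be smooth and $f\in C_c^\infty(\R^n)$. Then $\ad_a^k(\Lambda^k)f(x)=\Lambda^k\phi(x)$, where $\phi=(a-a(x))^kf$. The convolution kernel of $\Lambda^k$ is the analytic continuation in $k$ of
\[
\frac{2^k\,\Gamma(\frac{n+k}2)}{\pi^{n/2}\,\Gamma(-\frac k2)}\,|z|^{-n-k}.
\]
Since $k$ is odd, $\phi(x+z)+\phi(x-z)=O(|z|^{k+1})$, so the continuation acts on $\phi$ as a principal value. By the reflection and duplication formulas, the constant has modulus $k!/\kappa_{n,k}$. Thus Theorem~\ref{main1} gives the result for smooth $a$.

For Lipschitz $a$, let $K(x,y)$ be the antisymmetric kernel of $K_{k,a}$. For $f,g\in C_c^\infty$,
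\[
\jb{K_{k,a}f,g}=\frac12\iint K(x,y)\big(f(y)g(x)-f(x)g(y)\big)\,dx\,dy .
\]
Now mollify $a$ and use dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec3}

On $U(d)\times\R$, the function $\cC$ contains the principal value integral of the inverse of a quadratic matrix pencil. In Subsection~\ref{s31} we construct pencils for which this integral is large. In Subsection~\ref{s32} we realize them on the group.

\subsection{A matrix pencil}\label{s31}

\begin{lemma}\label{pencil}
Let $0\le\gamma<1/2$. There are $\gamma'>\gamma$, constants $c,C>0$, and a unimodular $\alpha$ with $\re\alpha>0$ such that the following holds. For every large integer $m$, there are Hermitian matrices $X$ and $H$ with $\|X\|\le m^{Cm}$, $H\ge1$, and
\[
\Big\|\pv\int_\R(\alpha+itX+t^2H)^{-1}\frac{dt}t\Big\|\ge c\,m^{\gamma'} .
\]
\end{lemma}

\begin{proof}
Choose $\arg\alpha$ close to $\pi/2$ and $A>0$ large, so that $\ell=\log\frac{\alpha}{\alpha+A}$ satisfies
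$\gamma':=\im\ell/\pi\in(\gamma,1/2)$. Constants below depend only on $\alpha$ and $A$.

\smallskip\noindent
\textbf{Step 1: A Toeplitz matrix.}
Identify $\ell^2(\mathbb Z)$ with $L^2$ of the unit circle by $e_j=z^j$. Let $K$ be multiplication by $A\one_{\{\re z<0\}}$. Its matrix is real, symmetric and positive semidefinite. The function $\varphi(z)=\exp(\frac\ell\pi\arctan z)$ satisfies
\[
\varphi(0)=1,\qquad |\varphi(z)|\approx\Big|\frac{z-i}{z+i}\Big|^{\gamma'/2}\quad(|z|<1),
\]
so $\varphi$ and $1/\varphi$ lie in the Hardy space $H^2$. On the circle, $\arctan z+\arctan\bar z=\frac\pi2\operatorname{sgn}\re z$. Hence $\alpha+K$ is multiplication by $c_1\varphi(z)\varphi(\bar z)$, where $c_1=(\alpha+A)e^{\ell/2}$.

Consequently, the inverse of the compression of $\alpha+K$ to the indices $\le j$ maps $e_j$ to
$u_j^\infty=c_1^{-1}z^j/\varphi(\bar z)$. On the arc $|z+i|\le1/m$, we have $|\sum_{j=1}^m(iz)^j|\gtrsim m$ and $|\varphi(\bar z)|\les m^{-\gamma'/2}$. Therefore
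\begin{equation}\label{large}
\Big\|m^{-1/2}\sum_{j=1}^mi^ju_j^\infty\Big\|^2\gtrsim m^{\gamma'} .
\end{equation}

Let $N_j$ be the compression of $\alpha+K$ to the indices $-l,\dots,j$, and put $u_j=N_j^{-1}e_j$ and $g_j=e_j^{\mathsf T}u_j$. Inverses of compressions are always extended by zero. Since $\re(\alpha+K)\ge\re\alpha>0$, the Galerkin approximations $u_j$ converge to $u_j^\infty$ as $l\to\infty$. Fix $l$ so large that \eqref{large} holds for the $u_j$. By Cauchy--Schwarz, there is a unit vector $f$ with $\sum_{j=1}^m|u_j^{\mathsf T}f|^2\gtrsim m^{\gamma'}$.

We have $\|u_j\|\approx1$ and $\re g_j\ge\re\alpha\,\|u_j\|^2$, so $\re g_j\approx|g_j|\approx1$. Hence there are signs $\epsilon_j=\pm1$ such that
\begin{equation}\label{signs}
\Big\|\sum_{j=1}^m\frac{\epsilon_j}{g_j}\,u_ju_j^{\mathsf T}\Big\|
\ge\Big|\sum_{j=1}^m\frac{\epsilon_j}{g_j}(u_j^{\mathsf T}f)^2\Big|\gtrsim m^{\gamma'} .
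\end{equation}

\smallskip\noindent
\textbf{Step 2: Separation of scales.}
From now on, $K$ denotes its compression to the indices $-l,\dots,m$. Let $q=m^4$ and $\Omega=q^{m+1}$. Let $X_0$ be the diagonal matrix with entries $\epsilon_jq^j$ for $j\ge1$ and $0$ for $j\le0$. Put
\[
X=\begin{pmatrix}X_0&\Omega K^{1/2}\\ \Omega K^{1/2}&0\end{pmatrix},\qquad
H=\begin{pmatrix}1&0\\0&\Omega^2\end{pmatrix}.
\]
The upper left block of $(\alpha+itX+t^2H)^{-1}$ is $W(t)^{-1}$, where
\[
W(t)=\alpha+t^2+\frac{t^2\Omega^2}{\alpha+t^2\Omega^2}\,K+itX_0 .
\]
The fraction has modulus at most $1$ and nonnegative real part. So $W(t)$ and its compressions have inverses of norm at most $1/\re\alpha$. We compute $\pv\int W(t)^{-1}dt/t$ in three ranges, noting that terms even in $t$ contribute nothing.

For $|t|\le q^{-m-1/2}$, dropping $itX_0$ leaves an even function and changes the inverse by $O(|t|q^m)$. This range contributes $O(q^{-1/2})$.

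Next, let $0\le j\le m$ and $|t|\ge q^{-j-1/2}$. Let $W_j(t)$ be the compression of $W(t)$ to the indices $\le j$. The complementary compression is $t^2+itX_0+O(1)$, so its inverse is $O(|t|^{-1}q^{-j-1})$. The off-diagonal blocks are $O(1)$. Block inversion gives
\begin{equation}\label{block}
W(t)^{-1}=W_j(t)^{-1}+O(|t|^{-1}q^{-j-1}).
\end{equation}
Since $W_0$ is even, the range $|t|\ge q^{-1/2}$ contributes $O(q^{-1/2})$.

Finally, let $1\le j\le m$ and $q^{-j-1/2}\le|t|\le q^{-j+1/2}$, and put $r=\epsilon_jq^jt$. Then $W_j(t)=N_j+ire_je_j^{\mathsf T}+O(q^{-1/2})$. By \eqref{block} and the formula for a rank one perturbation,
\[
W(t)^{-1}=N_j^{-1}-\frac{ir}{1+irg_j}\,u_ju_j^{\mathsf T}+O(q^{-1/2}).
\]
Since $\int_\R(1+r^2g_j^2)^{-1}dr=\pi/g_j$, this range contributes
$-i\pi\epsilon_jg_j^{-1}u_ju_j^{\mathsf T}+O(q^{-1/2}\log q)$.

The errors add up to $O(mq^{-1/2}\log q)=O(1)$, and \eqref{signs} completes the proof.
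\end{proof}

\subsection{Realization on a Lie group}\label{s32}

Suppose that Theorem~\ref{main1} holds on the groups $U(d)\times\R$ for some $\gamma\in[0,1/2)$. By Lemma~\ref{gen}(iii), we then have
\begin{equation}\label{false}
\|\cC(\lambda)\|\les\sum_{k\ge1}\log^\gamma(k+1)\,|\lambda|^{-k-1}\qquad(1<|\lambda|<3)
\end{equation}
on each of them, with a uniform constant.

Take $\alpha$ and the $d\times d$ matrices $X,H$ from Lemma~\ref{pencil}. Put $\eps=m^{-2Cm}$, so that $\eps\|X\|^2\le1$. Then
\[
X_1=\tfrac12\eps X,\qquad H_1=\eps H-X_1^2
\]
are Hermitian, and $H_1$ is positive definite. Choose a family $\xi_1,\dots,\xi_r$ spanning $\mathfrak u(d)$ with $-\sum\xi_j^2=H_1$. To do so, take a small multiple of a basis and add $i$ times the square root of the remainder. View the $\xi_j$ as left-invariant vector fields on $M=U(d)\times\R$, and let $\xi_0=\partial_x+iX_1$, where $x$ is the coordinate on $\R$.

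The formula $|\nabla\phi|^2=\sum_{j\ge0}|\xi_j\phi|^2$ defines a left-invariant Riemannian metric. The group is unimodular, so $L=-\sum_{j\ge0}\xi_j^2$. For $a=x$, the field $b=\nabla a=\xi_0$ is divergence free and has length one. Eliminating $w$ from the system $(N+tD)(y,w)=(f,0)$ gives, for real $\lambda>1$,
\[
[(N+tD)^{-1}]=\lambda\big(\lambda^2-1+2t\xi_0+t^2L\big)^{-1}.
\]

Consider the functions $(u,x)\mapsto e_1^{\mathsf T}u\,v(x)$ on $M$, where $v\in L^2(\R;\C^d)$. Their norm is a fixed multiple of $\|v\|$, and the left-invariant fields of $U(d)$ act on $v$ by matrix multiplication. By \eqref{real}, $\cC(\lambda)$ acts on these functions as the Fourier multiplier with symbol
\[
\lambda\,\pv\int_\R\Big(\lambda^2-1+2it(\tau+X_1)+t^2\big((\tau+X_1)^2+H_1\big)\Big)^{-1}\frac{dt}t,\qquad\tau\in\R .
\]
This integral converges locally uniformly for $\tau\in\R$ and $\lambda$ in the convex region $\re\lambda>0$, $\re\lambda^2>1$, $|\lambda|<3$. By the identity theorem, it is the symbol of $\cC(\lambda)$ throughout that region.

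Take $\lambda=\sqrt{1+\eps\alpha}$. The symbol is continuous in $\tau$, and at $\tau=0$ it equals $\lambda/\eps$ times the integral in Lemma~\ref{pencil}. Therefore
\[
\|\cC(\lambda)\|\gtrsim\eps^{-1}m^{\gamma'} .
\]
But $|\lambda|-1\approx\eps$, so \eqref{false} gives
\[
\|\cC(\lambda)\|\les\eps^{-1}\log^\gamma(1/\eps)\les\eps^{-1}(m\log m)^\gamma .
\]
As $\gamma'>\gamma$, this is impossible for large $m$. Theorem~\ref{main2} is proved.\qed

\bigskip
\noindent\textbf{Remark.}
Theorem~\ref{main1} has a converse on every manifold. If $a$ is smooth and real and $\ad_a^k(\Lambda^k)$ has finite norm $A$, then
\[
k!\,\|\nabla a\|_\infty^k\le A .
\]
Indeed, let $f\in C_c^\infty(M)$ with $\|f\|=1$, and put $f_r=e^{ira}f$. The $k$-th derivative of $r\mapsto e^{-ira}\Lambda^kf_r$ is $i^ke^{-ira}\ad_a^k(\Lambda^k)f_r$. Taylor's formula gives
\[
\|\Lambda^kf_r\|\le \frac{Ar^k}{k!}+O(r^{k-1})\qquad\text{as } r\to\infty .
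\]
By Jensen's inequality for the spectral measure,
\[
\|\Lambda^kf_r\|^{1/k}\ge\|\Lambda f_r\|=\|\nabla f_r\|\ge r\|f\nabla a\|-\|\nabla f\| .
\]
Letting $r\to\infty$ and taking the supremum over $f$ proves the claim.

\end{document}
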